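\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\wt}{{\rm wt}}

\begin{document}
\title[Minimal relations for Hilbert schemes]
{Minimal relations in the cohomology rings of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

The rational cohomology ring of the Hilbert scheme $\Xn$ of points on a
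smooth surface $X$ is well understood in several respects. Its Betti
numbers were found by G\"ottsche \cite{Got}, and a linear basis by
Nakajima \cite{Nak} and Grojnowski \cite{Gro}. Ring generators were given
by Ellingsrud and Str{\o}mme \cite{ES} for $\mathbb P^2$, by Markman
\cite{Mar} for symplectic surfaces, and by Li, Qin and Wang \cite{LQW1}
for all projective surfaces, building on work of Lehn \cite{Leh}. Lehn and
Sorger \cite{LS1, LS2} and Vasserot \cite{Vas} described the cup product
through symmetric groups for the affine plane and for K3 surfaces. Much
less is known about the {\em relations} that a presentation of the ring
requires. For the affine plane, Bianchi, Christgau and Pedersen \cite{BCP}
found minimal generators and the lowest degree of a relation. They
computed minimal presentations for small $n$ and made conjectures about
the relations for general $n$. As far as we know, the number of minimal
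relations beyond the lowest degrees has not been determined for general
$n$ on any surface.

In this paper, we determine this number in a range of degrees that grows
linearly with $n$. Our surfaces include the affine plane and all
projective surfaces with $b_1=0$. We first construct, for every $n$, a
free resolution of $H^*(\Xn)$ over the polynomial ring on the Chern
character classes. It provides an explicit set of defining relations,
indexed by Heisenberg monomials on more than $n$ points in which all
factors other than $\mathfrak a_{-2}(1_X)$ have odd index
(Theorem~\ref{thm1}). Give $H^{2d}$ the degree $d$. The relations begin
just above degree $n/2$, and we prove that there is no syzygy among the
minimal ones in degrees $d\le (5n+8)/7$. For a projective surface with
Euler number $\chi$, the ideal of relations then has exactly
\begin{equation}\label{intro}
[x^{2d-n-1}]\prod_{m\ge1}(1+x^m)^{\chi}\;-\;
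[x^{3d-2n-3}]\prod_{m\ge1}(1+x^m+x^{2m})^{\chi}
\end{equation}
minimal generators in each such degree $d$ (Theorem~\ref{thm2}). The
second term vanishes for $d\le(2n+2)/3$, so the number stabilizes when
$2d-n$ is fixed and $n$ grows. For K3 surfaces, the stable numbers are the
Fourier coefficients of the modular function $\Delta(2\tau)/\Delta(\tau)$.

We also show that the first term of (\ref{intro}) remains asymptotically
exact up to degree $(5/6-\varepsilon)n$. Consequently, every graded
presentation of $H^*(\Xn)$ needs at least
$\exp\big((\pi\sqrt{2\chi}/3-o(1))\sqrt n\big)$ relations
(Theorem~\ref{thm3}). We do not obtain the exact number of minimal
relations in degrees above $(5n+8)/7$, and we do not claim that this bound
is optimal.

The proofs take place in the dual of the Fock space, which is a polynomial
ring on which cup products act as differential operators. For the affine
plane these operators are due to Lehn \cite{Leh} (cf.\ \cite{Thi} for a
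recent treatment), and in general we use their leading terms from
\cite{LQW2}. We resolve this polynomial ring by a Grothendieck--Cousin
complex (cf.\ \cite{Kem}), and degenerate the operators in a different way
on each term. The vanishing of syzygies comes from one more degeneration,
together with the positivity of certain binomial determinants, which we
get by the method of Gessel and Viennot \cite{GV}.

At the end, we apply the count to the rational homotopy groups
$\pi_k(\Xn)\otimes\Q$, for $k$ between roughly $n$ and $10n/7$.

\section{\bf Chern character operators and their localizations}

\subsection{Surfaces and ring generators}

All cohomology has rational coefficients. Throughout, $X$ is a nonempty
Zariski open subset of a smooth connected complex projective surface
$\overline X$ with $b_1(\overline X)=0$, such that the restriction
$H^*(\overline X)\to H^*(X)$ is onto. We fix $n\ge1$ and put
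$A_n=H^*(\Xn)$. There is no odd cohomology, and {\em we assign degree $d$
to $H^{2d}$}. Fix a homogeneous basis $\mathcal B$ of $H^*(X)$ containing
$1=1_X$, and write $|\alpha|\in\{0,1,2\}$ for the degree of $\alpha$. Let
$b_2,b_4$ be the Betti numbers of $X$, and put $\chi=1+b_2+b_4$.

\begin{example}
Any smooth projective surface with $b_1=0$ is allowed, and then $b_4=1$.
So is the affine plane $\C^2\subset\mathbb P^2$, for which $b_2=b_4=0$.
\end{example}

We use three known facts.

\smallskip
(A) (\cite{Nak, Gro}; see \cite{LQW4} for open surfaces.) The creation
operators $q_{m,\alpha}=\mathfrak a_{-m}(\alpha)$, where $m\ge1$ and
$\alpha\in\mathcal B$, identify $\bigoplus_{n\ge0}A_n$ as a vector space
with $\Q[q_{m,\alpha}]$. The variable $q_{m,\alpha}$ has {\em weight} $m$
and {\em degree} $m-1+|\alpha|$. The space $A_n$ is the part of weight
$n$, and its unit is $q_{1,1}^n/n!$. The creation operators are compatible
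with restriction from $\overline X$ to $X$. For projective $X$, the
annihilation operators are
\begin{equation}\label{annihilation}
\mathfrak a_m(\beta)=-m\sum_{\gamma\in\mathcal B}
\Big(\int_X\beta\gamma\Big)\frac{\partial}{\partial q_{m,\gamma}},
\qquad m\ge1 .
\end{equation}

(B) (\cite{LQW1, LQW4}.) Let $\mathcal Z_n\subset\Xn\times X$ be the
universal subscheme, and let $G_j(\alpha,n)$ be the component of degree
$j+|\alpha|$ of
$p_{1*}\big({\rm ch}(\mathcal O_{\mathcal Z_n})\,
p_2^*(\alpha\,{\rm td}_X)\big)$.
The classes $G_j(\alpha,n)$, with $j\ge0$ and $\alpha\in\mathcal B$,
generate the ring $A_n$. The class $G_0(1,n)$ is a scalar.

\smallskip
(C) (\cite{LQW2, LQW4}; see also \cite[Chapter 4]{Qin}.) For projective
$X$, the cup product with $G_j(\alpha,n)$ is given for all $n$ by
\begin{equation}\label{Gj}
-\sum_{\ell(\lambda)=j+2}\frac1{\lambda^!}\,
\mathfrak a_\lambda(\tau_*\alpha)\;+\;R .
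\end{equation}
Here $\lambda$ runs over multisets of nonzero integers with sum $0$ and
$\ell(\lambda)$ elements, and $\lambda^!$ is the product of the factorials
of the multiplicities. The operator $\mathfrak a_\lambda(\tau_*\alpha)$ is
the normally ordered product of the $\mathfrak a_m$, $m\in\lambda$,
evaluated on the push-forward of $\alpha$ along the small diagonal of
$X^{\ell(\lambda)}$. The remainder $R$ is an infinite linear combination
of operators $\mathfrak a_\lambda(\tau_*\beta)$ with
$\ell(\lambda)\le j+1$ and $\beta\in H^*(X)$.

\smallskip
Let $\mathcal J$ be the set of pairs $(i,\alpha)\ne(1,1)$ with $i\ge1$ and
$\alpha\in\mathcal B$. Put
\[
S=\Q[\,\xi_{i,\alpha}\mid (i,\alpha)\in\mathcal J\,],\qquad
\deg\xi_{i,\alpha}=i-1+|\alpha| .
\]
The ring $S$ has $1+b_2$ variables in degree $1$, and $\chi$ variables in
each higher degree. By (B), the assignment
$\xi_{i,\alpha}\mapsto(-1)^{i-1}(i-1)!\,G_{i-1}(\alpha,n)$ defines a
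surjection $S\to A_n$. Its kernel $I_n$ is the {\em ideal of relations}.
The number of minimal generators of $I_n$ in degree $d$ is
\[
\rho_{n,d}=\dim\,(I_n/S_+I_n)_d=\dim\Tor_1^S(A_n,\Q)_d .
\]

\subsection{The dual Fock space}

Let $\F=\Q[y_{m,\alpha}]$, where $y_{m,\alpha}$ has the same weight and
degree as $q_{m,\alpha}$. Put
$\partial_{m,\alpha}=\partial/\partial y_{m,\alpha}$. We identify $\F$
with the graded dual of $\Q[q_{m,\alpha}]$ by the pairing for which
$\langle1,1\rangle=1$, the operator $y_{m,\alpha}$ is the transpose of
$m\,\partial/\partial q_{m,\alpha}$, and $m\,\partial_{m,\alpha}$ is the
transpose of $q_{m,\alpha}$. The unit of $A_n$ then becomes the functional
``coefficient of $y_{1,1}^n$''. We abbreviate
\[
y_m=y_{m,1},\qquad y(t)=\sum_{m\ge1}y_mt^m .
\]
Let $D_{i,\alpha}$ be the transpose of multiplication by $\xi_{i,\alpha}$.
These operators on $\F$ commute and preserve the weight, and
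$D_{i,\alpha}$ lowers the degree by $\deg\xi_{i,\alpha}$.

\begin{lemma}\label{lem_D}
The operator $D_{i,\alpha}$ is a normally ordered differential operator,
each term of which has at most $i+1$ factors. Moreover,
\begin{equation}\label{D}
D_{i,\alpha}=\sum_{m}\frac mi\,\big([t^m]\,y(t)^i\big)\,
\partial_{m,\alpha}+D'_{i,\alpha},
\end{equation}
where each term of $D'_{i,\alpha}$ has at most $i-1$ factors from
$y_1,y_2,\ldots$.
\end{lemma}

\begin{proof}
Let $X$ be projective, and transpose (\ref{Gj}) with $j=i-1$. Annihilation
operators become multiplications, and creation operators become
derivatives. Every term preserves the weight, so a term with a
multiplication also has a derivative. Hence a term with $i$ or more
factors from $y_1,y_2,\ldots$ comes from the main sum of (\ref{Gj}), with
$\lambda=(-m,m_1,\ldots,m_i)$ and all $m_s>0$, by taking $\gamma=1$ in
(\ref{annihilation}) each time. Integrating $\tau_*\alpha$ over the last
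$i$ factors gives $\alpha$. So these terms add up to
\[
\frac{(-1)^{i-1}}{i!}\sum_{m_1,\ldots,m_i\ge1}
y_{m_1}\cdots y_{m_i}\;m\,\partial_{m,\alpha},\qquad m=m_1+\cdots+m_i .
\]
Multiplying by $(-1)^{i-1}(i-1)!$ gives (\ref{D}).

For open $X$, lift $\mathcal B$ to $H^*(\overline X)$ and complete it by a
basis of the kernel of restriction. By (A), $\F$ is the subring in the
variables with $\alpha\in\mathcal B$ of the corresponding ring for
$\overline X$. Restriction is a ring homomorphism, so this subring is
preserved by the operators for $\overline X$. Their restrictions are
obtained by deleting all terms that involve other variables.
\end{proof}

\subsection{Modules of polar parts}

The formula for $D_{i,\alpha}$ makes sense on Laurent monomials, because
only finitely many terms act nontrivially on a given one. The extended
operators still commute. Indeed, for a fixed vector $\mathbf b$, the
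coefficient of $y^{\mathbf a+\mathbf b}$ in
$[D_{i,\alpha},D_{j,\beta}]\,y^{\mathbf a}$ is a polynomial in the
exponents $\mathbf a$, and it vanishes when they are nonnegative.

For $k\ge1$, let $M_k$ be the quotient of $\F[y_1^{-1},\ldots,y_k^{-1}]$
by the sum, over $j<k$, of the subrings in which $y_j$ is not inverted. It
has a basis of monomials in which
\begin{itemize}
\item the exponents of $y_1,\ldots,y_{k-1}$ are negative,
\item the exponent of $y_k$ is any integer, and
\item all other exponents are nonnegative.
\end{itemize}
Let $N_k\subset M_k$ be spanned by the monomials in which $y_k$ has a
nonnegative exponent. Then $N_1=\F$, and there are exact sequences
\begin{equation}\label{ses}
0\to N_k\to M_k\to N_{k+1}\to0 .
\end{equation}
They are compatible with the $D_{i,\alpha}$, and with the other
differential operators used below.

Consider the grading $e_k=k\deg-(k-1)\wt$. We have
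\begin{equation}\label{excess}
e_k(y_{m,\alpha})=m-k+k|\alpha| .
\end{equation}
This is negative for $y_1,\ldots,y_{k-1}$, zero for $y_k$, and positive
for all other variables. It takes each value finitely often. Therefore the
part of $M_k$ of weight $n$ and degree $d$ has finite dimension, and it is
zero unless
\begin{equation}\label{support}
kd-(k-1)n\ge\binom k2 .
\end{equation}

For $M=M_k$ or $N_k$, let $M^\vee$ be the graded dual of the weight $n$
part of $M$. It is a graded $S$-module, bounded below, on which
$\xi_{i,\alpha}$ acts as the transpose of $D_{i,\alpha}$. In particular,
$N_1^\vee=A_n$. For a monomial $u\in M$ of weight $n$, let $u^*\in M^\vee$
be the functional ``coefficient of $u$''.

\subsection{Leading terms}\label{sub_leading}

For a finite set $P$ of positive integers, let $\nu$ be the grading by the
total exponent of the variables $y_p$, $p\in P$. By Lemma~\ref{lem_D},
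$D_{i,\alpha}$ raises $\nu$ by at most $i$. The part that raises it by
exactly $i$ is the derivation
\begin{equation}\label{DP}
D^P_{i,\alpha}=\sum_m\frac mi\,
\Big([t^m]\big(\textstyle\sum_{p\in P}y_pt^p\big)^i\Big)\,
\partial_{m,\alpha},
\end{equation}
where the terms with $\alpha=1$ and $m\in P$ are omitted. Thus the
operators
\begin{equation}\label{family}
D_{i,\alpha}(s)=s^{i}\,s^{-\nu}D_{i,\alpha}\,s^{\nu}
\end{equation}
commute, depend polynomially on $s$, and specialize to $D^P_{i,\alpha}$ at
$s=0$. We write $M^{\vee,P}$ for the space $M^\vee$ with the $S$-module
structure given by the $D^P_{i,\alpha}$.

\begin{lemma}\label{lem_semi}
For all $j$ and $d$, we have
$\dim\Tor^S_j(M^\vee,\Q)_d\le\dim\Tor^S_j(M^{\vee,P},\Q)_d$.
\end{lemma}

\begin{proof}
The degree $d$ part of the Koszul complex of the family (\ref{family}) has
finite dimension, and its differential is polynomial in $s$. The complexes
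for $s\ne0$ are all isomorphic. The claim follows from the upper
semicontinuity of homology.
\end{proof}

For $P=\{k,k+1\}$, the coefficients in (\ref{DP}) are binomial
coefficients. We need the following fact about them.

\begin{lemma}\label{lem_det}
Let $k\ge1$, $0<i_1<\cdots<i_p$ and $m_1<\cdots<m_p$ be integers with
$ki_a\le m_a\le(k+1)i_a$ for all $a$. Then
\[
\det\left(\binom{i_a}{m_b-ki_a}\right)_{1\le a,b\le p}>0 .
\]
\end{lemma}

\begin{proof}
The $(a,b)$ entry counts the lattice paths from $(-i_a,0)$ to $(0,m_b)$
with steps $(1,k)$ and $(1,k+1)$. Of two vertex-disjoint paths, the one
that starts further left stays above the other. By the
Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the determinant therefore
counts the vertex-disjoint families joining $(-i_a,0)$ to $(0,m_a)$ for
all $a$. One such family has the heights
$\max\{k(x+i_a),\,m_a+(k+1)x\}$ at abscissa $x$.
\end{proof}

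\section{\bf Free resolutions and minimal relations}

\subsection{A free resolution of the cohomology ring}

Call a basis monomial of $M_k$ {\em reduced} if it contains none of the
variables $y_{ik,\alpha}$ with $(i,\alpha)\in\mathcal J$. Define
\begin{align}
C_k(x)&=\prod_{m=1}^{k-1}\frac{x^m}{1-x^m}\;\prod_{m\ge1,\;k\nmid m}
\frac1{(1-x^m)^{1+b_2}(1-x^{m+k})^{b_4}},\label{Ck}\\
c_k(n,d)&=[x^{kd-(k-1)n}]\;C_k(x).\nonumber
\end{align}
When $X$ is projective, (\ref{Ck}) simplifies to
\begin{equation}\label{Ckproj}
C_k(x)=x^{\binom k2}\prod_{m\ge1}
\left(\frac{1-x^{km}}{1-x^m}\right)^{\chi}.
\end{equation}

\begin{proposition}\label{prop_free}
The $S$-module $M_k^\vee$ is free on the elements $u^*$, where $u$ runs
over the reduced monomials of weight $n$. Exactly $c_k(n,d)$ of these have
degree $d$. The module $M_2^{\vee,\{2,3\}}$ is also free.
\end{proposition}

\begin{proof}
Take $P=\{k\}$, so that $D^P_{i,\alpha}=k\,y_k^i\,\partial_{ik,\alpha}$.
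Put $z_{i,\alpha}=y_{ik,\alpha}/(k\,y_k^i)$. This element has weight $0$
and the same degree as $\xi_{i,\alpha}$. The weight $n$ part of $M_k$ is
$\bigoplus_u u\,\Q[z_{i,\alpha}]$, where $u$ is reduced of weight $n$, and
$D^P_{i,\alpha}$ acts on it as $\partial/\partial z_{i,\alpha}$. Hence
$M_k^{\vee,P}$ is free on the $u^*$.

Let $U$ be the span of these $u^*$. Let
$\varphi_s:S\otimes U\to M_k^\vee$ be the multiplication map for the
module structure (\ref{family}). In each degree, $\varphi_s$ is a square
matrix which is polynomial in $s$ and invertible at $s=0$. So it is
invertible for some $s\ne0$. For $s\neq0$, the maps $\varphi_s$ and
$\varphi_1$ differ only by rescaling the monomial bases. Therefore
$\varphi_1$ is an isomorphism. The same argument applies to the commuting
operators $D^{\{2,3\}}_{i,\alpha}$ on $M_2$, since their leading terms for
the exponent of $y_2$ are again the $D^{\{2\}}_{i,\alpha}$.

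It remains to count. Write a reduced monomial as $y_k^cu'$, with $u'$ free
of $y_k$. By (\ref{excess}), $C_k(x)=\sum_{u'}x^{e_k(u')}$. If $y_k^cu'$
has weight $n$ and degree $d$, then $e_k(u')=kd-(k-1)n$. Conversely, this
equality forces $\wt(u')\equiv n \pmod k$. So there is exactly one
$c\in\Z$ for which $y_k^cu'$ has weight $n$, and its degree is then $d$.
\end{proof}

The only reduced monomial of weight $n$ in $M_1$ is $y_1^n$. We identify
$S$ with $M_1^\vee$ by $f\mapsto f\cdot(y_1^n)^*$. For a monomial
$u\in M_1$ of weight $n$, let $K_u\in S$ be the polynomial corresponding
to $u^*$. In other words, $K_u$ is defined by
\begin{equation}\label{Ku}
[y_1^n]\;K_u(D)\,v=\delta_{u,v}
\end{equation}
for all monomials $v\in\F[y_1^{-1}]$ of weight $n$. We call $u$
{\em admissible} if it has weight $n$ and is of the form
\[
u=y_1^{-a}\,y_2^{\,b}\;y_{m_1,\alpha_1}\cdots y_{m_p,\alpha_p},
\qquad a\ge1,\quad b,p\ge0,
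\]
where every $m_s$ is odd and $(m_s,\alpha_s)\ne(1,1)$.

\begin{theorem}\label{thm1}
{\rm (i)} There is a graded free resolution of $S$-modules
\begin{equation}\label{resolution}
\cdots\to M_4^\vee\to M_3^\vee\to M_2^\vee\to S\to H^*(\Xn)\to0 .
\end{equation}
In particular, $\dim\Tor_j^S(A_n,\Q)_d\le c_{j+1}(n,d)$ for all $j$ and
$d$.

{\rm (ii)} The ideal $I_n$ is generated by the polynomials $K_u$ with $u$
admissible.

{\rm (iii)} If $3d\le2n+2$, the $K_u$ with $u$ admissible of degree $d$
form a basis of $(I_n/S_+I_n)_d$, and $\rho_{n,d}=c_2(n,d)$.
\end{theorem}

\begin{proof}
Dualize the sequences (\ref{ses}) and splice them together. By
Proposition~\ref{prop_free}, this gives a free resolution of
$N_1^\vee=A_n$. The map $S=M_1^\vee\to A_n$ sends $1$ to the unit of
$A_n$, so it is our original surjection. This proves (i), and it shows
that $I_n=N_2^\vee$.

The surjection $M_2^\vee\to I_n$ sends $u^*$ to $K_u$ if $u\in N_2$, and
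to $0$ otherwise. The reduced monomials of weight $n$ that lie in $N_2$
are exactly the admissible ones. So (ii) follows from
Proposition~\ref{prop_free}.

Finally, by (\ref{support}), $N_3^\vee$ vanishes in the degrees $d$ with
$3d\le2n+2$. Hence $M_2^\vee=I_n$ in these degrees, and (iii) follows.
\end{proof}

\begin{remark}
Write $u=y_1^{n-w}u'$, where $u'$ is a fixed monomial of weight $w$ free
of $y_1$. The linear system (\ref{Ku}) has entries polynomial in $n$. It
is triangular for the exponent of $y_1$, with a constant nonzero diagonal.
So the coefficients of $K_u$ are polynomials in $n$. For $n\ge w$, the
polynomial $K_u$ expresses a Heisenberg monomial through Chern character
classes, as in \cite{LQW3}. For $n<w$, the same formula is a relation. For
example, if $X=\C^2$ and $u'=y_2^2$, then
$2K_u=\xi_{2,1}^2-3\xi_{3,1}$, which vanishes in $A_3$.
\end{remark}

\subsection{The vanishing of syzygies}

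The resolution (\ref{resolution}) is not minimal. To go beyond degree
$(2n+2)/3$, we use the set $P=\{2,3\}$ throughout this subsection. No term
of (\ref{DP}) is then omitted, and
\begin{equation}\label{D23}
D^P_{i,\alpha}=\sum_{m=2i}^{3i}\frac mi\binom i{m-2i}\,
y_2^{3i-m}y_3^{m-2i}\,\partial_{m,\alpha}.
\end{equation}
These derivations kill $y_1,y_2,y_3$. We call an element {\em invariant}
if it is killed by all of them. For $r\ge0$, put
$\mu_r=\lfloor3r/2\rfloor+1$. The sequence $\mu_r$ lists the positive
integers not divisible by $3$.

\begin{lemma}\label{lem_v}
Let $\alpha\in\mathcal B$ and $r\ge0$, with $r\ge2$ if $\alpha=1$. There
is an invariant
\[
v_{r,\alpha}=\sum_{m=\mu_r}^{2r+1}\gamma_m\,
y_2^{m-\mu_r}\,y_3^{2r+1-m}\,y_{m,\alpha},
\qquad\gamma_m\in\Q,\quad\gamma_{\mu_r}=1 .
\]
It is homogeneous for the weight and the degree, and
$7\deg v_{r,\alpha}\ge5\,\wt\, v_{r,\alpha}$.
\end{lemma}

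\begin{proof}
By (\ref{D23}), it suffices to solve
$\sum_m m\gamma_m\binom i{m-2i}=0$ for all $i\ge1$. This equation is empty
unless $\lfloor r/2\rfloor+1\le i\le r$. We thus have $\lceil r/2\rceil$
equations in the $\lceil r/2\rceil$ unknowns $m\gamma_m$ with
$\mu_r<m\le2r+1$. The diagonal entries of this system have $m=i+r+1$, so
they satisfy $2i\le m\le3i$. By Lemma~\ref{lem_det} with $k=2$, the system
is solvable.

Homogeneity is clear. For the grading $\epsilon=7\deg-5\,\wt$, we have
$\epsilon(y_{m,\alpha})=2m-7+7|\alpha|$. Evaluating on the term $m=\mu_r$
gives
\[
\epsilon(v_{r,\alpha})=2\mu_r-\lceil r/2\rceil-7+7|\alpha| .
\]
The sequence $2\mu_r-\lceil r/2\rceil$ is increasing and begins with
$2,3,7$. Hence $\epsilon(v_{r,\alpha})\ge0$.
\end{proof}

\begin{lemma}\label{lem_lift}
If $7d\le5n+8$, every invariant of weight $n$ and degree $d$ in $M_3$ is
the image of an invariant in $M_2$.
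\end{lemma}

\begin{proof}
Consider the invariants
\begin{equation}\label{w}
y_1^{-a}\,y_2^{-b}\,y_3^{\,c}\;v_{r_1,\alpha_1}\cdots v_{r_p,\alpha_p}
\in M_3,\qquad a,b\ge1,\quad c\in\Z,\quad p\ge0 .
\end{equation}
We claim that they span all invariants. Let $F\neq0$ be an invariant, and
let $F_0$ be its part with the lowest exponent of $y_2$. By (\ref{D23}),
$F_0$ is killed by all the operators $y_3^i\,\partial_{3i,\alpha}$. Since
$y_3$ acts invertibly on $M_3$, the element $F_0$ is a combination of
reduced monomials. On the other hand, $v_{r,\alpha}$ is congruent modulo
$y_2$ to $y_{\mu_r,\alpha}$ times a power of $y_3$. So every reduced
monomial is the lowest part of an element (\ref{w}). By subtracting such
elements from $F$, we raise the lowest exponent of $y_2$. This exponent is
negative on $M_3$, so the process ends with $0$. The claim follows.

Now let (\ref{w}) have weight $n$ and degree $d$. The grading $\epsilon$
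takes the values $-5,-3,-1$ on $y_1,y_2,y_3$. By Lemma~\ref{lem_v},
\[
8\;\ge\;7d-5n\;\ge\;5a+3b-c\;\ge\;8-c .
\]
Hence $c\ge0$, and the same expression (\ref{w}) defines an invariant in
$M_2$.
\end{proof}

\begin{theorem}\label{thm2}
{\rm (i)} If $7d\le5n+8$, then $\Tor_2^S(A_n,\Q)_d=0$ and
\[
\rho_{n,d}=c_2(n,d)-c_3(n,d).
\]
For projective $X$, this is the number {\rm (\ref{intro})}.

{\rm (ii)} In every degree, $c_2(n,d)-c_3(n,d)\le\rho_{n,d}\le c_2(n,d)$.
For fixed $X$ and $\varepsilon>0$, the ratio $\rho_{n,d}/c_2(n,d)$ tends
to $1$ as $n\to\infty$, uniformly for $n/2<d\le(5/6-\varepsilon)n$.
\end{theorem}

\begin{proof}
Tensor the resolution of $I_n$ in (\ref{resolution}) with $\Q$. In degree
$d$, we get a complex
\begin{equation}\label{small}
\Q^{\,c_4(n,d)}\to\Q^{\,c_3(n,d)}\stackrel{\delta}{\to}\Q^{\,c_2(n,d)} .
\end{equation}
The cokernel of $\delta$ has dimension $\rho_{n,d}$, which gives the
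inequalities in (ii). The middle homology is
$\Tor_1^S(I_n,\Q)_d=\Tor_2^S(A_n,\Q)_d$.

Assume that $7d\le5n+8$. The middle term of the exact sequence
\[
0\to N_3^{\vee,P}\to M_2^{\vee,P}\to N_2^{\vee,P}\to0
\]
is free by Proposition~\ref{prop_free}. So $\Tor_1^S(N_2^{\vee,P},\Q)$ is
the kernel of the map
$N_3^{\vee,P}\otimes_S\Q\to M_2^{\vee,P}\otimes_S\Q$. This map is dual to
the map from the invariants of $M_2$ to the invariants of
$N_3\subset M_3$. The latter is onto in weight $n$ and degree $d$ by
Lemma~\ref{lem_lift}. Hence $\Tor_1^S(N_2^{\vee,P},\Q)_d=0$, and
Lemma~\ref{lem_semi} gives $\Tor_1^S(I_n,\Q)_d=0$. Moreover,
$4d-3n\le(32-n)/7<6$, so $c_4(n,d)=0$ by (\ref{support}). Therefore
$\delta$ is injective. Together with (\ref{Ckproj}), this proves (i).

For $k\ge2$, the coefficients of $C_k$ are nondecreasing, and
$\log C_k(e^{-s})\sim\chi(1-1/k)\pi^2/(6s)$ as $s\to0^+$. By the Tauberian
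theorem of Hardy and Ramanujan \cite{HR},
\begin{equation}\label{asymp}
\log\,[x^m]C_2\sim\pi\sqrt{\chi m/3},\qquad
\log\,[x^m]C_3\sim\pi\sqrt{4\chi m/9}.
\end{equation}
If $d\le2n/3$, then $c_3(n,d)=0$. If $2n/3<d\le(5/6-\varepsilon)n$, then
\[
\frac{2d-n}3-\frac{4(3d-2n)}9=\frac{5n-6d}9\ge\frac{2\varepsilon n}3 .
\]
By (\ref{asymp}), $c_3(n,d)/c_2(n,d)$ tends to $0$ uniformly in this
range. This completes the proof of (ii).
\end{proof}

\subsection{Minimal presentations}

Not all the variables of $S$ are needed to generate $A_n$. Choose a subset
of them that generates $A_n$ minimally. Let $S'$ be the polynomial ring on
this subset, and write $A_n=S'/J_n$. Let $g_{n,d}$ be the number of
variables of $S'$ of degree $d$, and let $r_{n,d}$ be the number of
minimal generators of $J_n$ of degree $d$. Both numbers depend only on the
graded ring $A_n$.

Each remaining variable of $S$ is congruent modulo $I_n$ to an element of
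$S'$. Let $W\subset I_n$ be the span of the differences. Then
$S=S'\otimes{\rm Sym}\,W$, and therefore
\begin{equation}\label{kunneth}
\Tor^S_*(A_n,\Q)\cong\Tor^{S'}_*(A_n,\Q)\otimes{\textstyle\bigwedge^*}W .
\end{equation}
In particular, $\rho_{n,d}=r_{n,d}+\chi-g_{n,d}$ for $d\ge2$.

\begin{lemma}\label{lem_gen}
If $2d>n+3$, then $g_{n,d}=0$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then some nonzero $F\in\F$ of weight $n$ and degree $d$
is orthogonal to all decomposable classes. It is killed by every
$D_{i,\alpha}$ with $\deg\xi_{i,\alpha}<d$. Take $P=\{1,2\}$. The part
$F_0\neq 0$ of $F$ with the largest value of $\nu$ is killed by the
corresponding $D^P_{i,\alpha}$.

Put $l_\alpha=3$ if $\alpha=1$, and $l_\alpha=1$ otherwise. For
$i\ge l_\alpha$, we have
\[
D^P_{i,\alpha}=\sum_{m=i}^{2i}\frac mi\binom i{m-i}\,
y_1^{2i-m}y_2^{m-i}\,\partial_{m,\alpha}.
\]
By triangularity, for each $m\ge l_\alpha$ there is a unique element
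\[
w_{m,\alpha}=\sum_{k=l_\alpha}^m\gamma_k\,(y_2/y_1)^{m-k}\,y_{k,\alpha},
\qquad\gamma_m=1,
\]
which is killed by $D^P_{i,\alpha}$ for $l_\alpha\le i<m$. We have
$\gamma_{l_\alpha}\ne0$. Indeed, if $m>l_\alpha$, the square matrix of
these equations in the remaining unknowns is invertible by
Lemma~\ref{lem_det} with $k=1$.

The ring $\F[y_1^{-1}]$ is the polynomial ring over $\Q[y_1^{\pm1},y_2]$
in the $w_{m,\alpha}$. In these coordinates,
$D^P_{i,\alpha}=y_1^i\,\partial/\partial w_{i,\alpha}$ for
$i\ge l_\alpha$. So $F_0$ involves no $w_{m,\alpha}$ of degree less than
$d$. It is therefore a linear combination of $y_1^{n-2d}y_2^d$ and the
elements $y_1^{n-m}w_{m,\alpha}$ with $m=d+1-|\alpha|$. No two of these
share a monomial. Each contains a monomial with a negative exponent of
$y_1$, because $n-2d<0$ and
\[
n-2m+l_\alpha\le n-2d+3<0 .
\]
This contradicts $0\ne F_0\in\F$.
\end{proof}

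\begin{theorem}\label{thm3}
A minimal presentation of $H^*(\Xn)$ has no relation of degree $d\le n/2$.
If $(n+3)/2<d\le(5n+8)/7$, it has exactly
\[
r_{n,d}=c_2(n,d)-c_3(n,d)-\chi
\]
relations of degree $d$. There is no syzygy among its relations in degrees
up to $(5n+8)/7$. As $n\to\infty$, the total number of relations is at
least
\[
\exp\Big(\big(\pi\sqrt{2\chi}/3-o(1)\big)\sqrt n\Big).
\]
\end{theorem}

\begin{proof}
We have $c_2(n,d)=0$ for $d\le n/2$. The first three statements now follow
from Theorem~\ref{thm2}, Lemma~\ref{lem_gen} and (\ref{kunneth}). For the
last one, apply Theorem~\ref{thm2}~(ii) and (\ref{asymp}) with
$d=\lfloor(5/6-\varepsilon)n\rfloor$, and let $\varepsilon$ tend to $0$.
\end{proof}

There are at most two degrees with $n<2d\le n+3$. In these degrees, our
argument gives only the difference $r_{n,d}-g_{n,d}$.

\subsection{The affine plane and K3 surfaces}

\begin{example}
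Let $X=\C^2$. By \cite{BCP}, $g_{n,d}=0$ for all $d>n/2$. Let $o(m)$ be
the number of partitions of $m$ into odd parts. Then
\[
r_{n,d}=o(1)+o(2)+\cdots+o(2d-n-1),\qquad n/2<d\le(2n+2)/3 .
\]
Thus $r_{n,d}$ stabilizes along the lines $2d-n=1,2,3,\ldots$, with the
values
\[
0,\ 1,\ 2,\ 4,\ 6,\ 9,\ 13,\ 18,\ 24,\ 32,\ \ldots .
\]
In the language of \cite{LS1}, the admissible monomials are the cycle
types that move more than $n$ points and have no cycle of even length
greater than $2$.
\end{example}

\begin{example}\label{K3}
Let $X$ be a K3 surface. With $x=e^{2\pi\sqrt{-1}\,\tau}$, formula
(\ref{Ckproj}) reads
\[
C_2(x)=\frac{\Delta(2\tau)}{\Delta(\tau)}
=x+24x^2+300x^3+2624x^4+18126x^5+\cdots,
\]
and $C_3(x)=x\,\Delta(3\tau)/\Delta(\tau)=x^3+24x^4+\cdots$. For $n=4$,
Theorem~\ref{thm2} gives $\rho_{4,3}=24$ and $\rho_{4,4}=2600$, with no
syzygy in degree $4$. The ring $S$ has the dimensions $23$, $2876$ and
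$22450$ in degrees $1$, $3$ and $4$. So we get
\[
b_6(X^{[4]})=2876-24=2852,\qquad
b_8(X^{[4]})=22450-23\cdot24-2600=19298,
\]
in agreement with G\"ottsche's formula.
\end{example}

We close with a consequence for the topology of $\Xn$. Put
$d_0=\lfloor(5n+8)/7\rfloor$.

\begin{corollary}
Let $X$ be a simply connected smooth projective surface, and let
$(n+3)/2<d<d_0$. Then
\[
\pi_{2d}(\Xn)\otimes\Q=0,\qquad
\dim\pi_{2d-1}(\Xn)\otimes\Q=c_2(n,d)-c_3(n,d)-\chi .
\]
\end{corollary}

\begin{proof}
The projective manifold $\Xn$ is simply connected, and it is formal by
\cite{DGMS}. So the rank of $\pi_k$ is the number of generators of
cohomological degree $k$ in the minimal Sullivan model of $A_n$. Let
$E=S'\otimes\bigwedge V$ be the Koszul complex on the minimal generators
of $J_n$. A relation of degree $e$ gives a generator of $V$ of
cohomological degree $2e-1$. The relations are decomposable, so $E$ is a
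minimal Sullivan algebra, and it maps onto $A_n$.

By Theorem~\ref{thm3}, the map $S'\otimes V\to S'$ is injective in degrees
up to $d_0$. Its kernel therefore lies in cohomological degrees at least
$2d_0+1$. The degrees of two distinct minimal relations add up to more
than $d_0$, since their Koszul syzygy is a nonzero element of this kernel.
So $S'\otimes\bigwedge^{\ge2}V$ lies in cohomological degrees at least
$2d_0$. It follows that $H^k(E)\to H^k(\Xn)$ is bijective for
$k\le2d_0-1$. Hence $E$ and the minimal model have the same generators in
cohomological degrees up to $2d_0-2$. The claim now follows from
Lemma~\ref{lem_gen} and Theorem~\ref{thm3}.
\end{proof}

For instance, if $X$ is a K3 surface and $n\ge10$ is even, then
$\pi_{n+3}(\Xn)$ has rank $2624-24=2600$ by Example~\ref{K3}.

\end{document}
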